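\documentclass[11pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.4in, right=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Counting Partial Orientations by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial orientation, Tutte polynomial, cycle reversal, cut reversal, lexicographic order, reliability polynomial.}

\def\O{\mathcal{O}}
\def\R{\mathbb{R}}

\begin{document}

\begin{abstract}
Backman proved that the partial orientations of a connected graph form $2^gT(3,1)$ classes under cycle reversals and $2^{n-1}T(1,3)$ classes under cut reversals, and that each class has exactly one minimal member. We give a short proof of this theorem which treats cycles and cuts together and uses no deletion or contraction. Its main step is the observation that a sum of two lexicographically negative vectors is again negative. The resulting generating function counts reversal classes at $t=0$. At $t=-1$ it gives the formulas of Gessel and Sagan for acyclic partial orientations and of Backman for strongly connected ones. The edge chromatic versions of all four formulas, and the connection with the reliability polynomial, follow by substitution.
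\end{abstract}

\maketitle

\section{Introduction}

Four values of the Tutte polynomial $T(x,y)$ of a connected graph have classical descriptions in terms of directed cycles and directed cuts. There are $T(2,0)$ orientations without a directed cycle, by Stanley \cite{stanley1973}, and $T(0,2)$ without a directed cut, by Las Vergnas \cite{lv1980}. By Stanley \cite{stanley1980} and Gioan \cite{gioan2007}, there are $T(2,1)$ orientations up to cycle reversals and $T(1,2)$ up to cut reversals. If edges may be left unoriented, then for a graph with $n$ vertices and genus $g$ these four numbers become
$$2^gT(3,1/2), \qquad 2^{n-1}T(1/2,3), \qquad 2^gT(3,1), \qquad 2^{n-1}T(1,3).$$
The first formula is due to Gessel and Sagan \cite{gs}, and the other three to Backman \cite{backman}. Extending work of Greene and Zaslavsky \cite{gz} and Gioan, Backman also showed that any edge order and reference orientation single out one \emph{minimal} member of each reversal class. The purpose of this note is to give one short proof of all of these statements.

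The proof in \cite{backman} uses four deletion-contraction recurrences, with separate cases for loops and bridges. The two recurrences for reversal classes each need a specially chosen edge order, so the uniqueness of minimal members must be established first. Backman and Hopkins \cite{bh} found a single deletion-contraction argument for a much larger family of classes. Backman, Hopkins, and Traldi \cite{bht} refined their result to a twelve variable expansion of $T$, which extends the orientation activity formulas of Las Vergnas \cite{lv1984, lv2012} and rests on a technical lemma about the largest edge. One can also sum the four classical theorems over all choices of the set of oriented edges, but the work then lies in those theorems. Similarly, the short proof of Gioan and Yuen \cite{gy} for reversal classes of full orientations takes the number of minimal orientations as known.

Bernardi and Fang \cite{bf} recently compared orientations with subgraphs one edge at a time, trading the two directions of an edge for the two states ``absent'' and ``usable both ways''. Comparisons of this kind also appear in McDiarmid's work on percolation \cite{mcdiarmid}; see Kozma and Moran \cite{km} for a related approach. Bernardi and Fang justify the trade by a case analysis of directed paths, and they treat reversal classes by a further argument.

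We borrow this one edge at a time scheme, but apply it to the lexicographically negative vectors of a real vector space. These vectors form a convex set, and justifying the trade comes down to adding two of them (Lemma \ref{exchange}). This is in the spirit of Lawrence's study \cite{lawrence} of the orthants which meet a convex set. The step is the same for cycles and cuts, for every edge order, and for every edge, including loops and bridges. We need no minors, no chip-firing, no decomposition into disjoint cycles or cuts, and no theorem about full orientations. The only inputs are the subset expansion of $T$ and elementary linear algebra. The generating function we obtain, Theorem \ref{master}, is a specialization of \cite[Theorem 1.1]{bht}, so our contribution is the proof and not the formulas.

Section \ref{secneg} computes the generating function. Sections \ref{secacyclic} and \ref{secminimal} evaluate it at $-1$ and at $0$, and Section \ref{secchromatic} records the edge chromatic formulas and the interpretation of the reliability polynomial.

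\section{Negative Vectors in the Cycle and Cut Spaces}\label{secneg}

Let $G=(V,E)$ be a finite connected graph with $n$ vertices and $m$ edges, and put $g=m-n+1$. Loops and parallel edges are allowed, and every edge, even a loop, has two directions. For $X\subseteq E$, let $\kappa(X)$ be the number of components of $(V,X)$, and put $g(X)=|X|-n+\kappa(X)$. The Tutte polynomial is
$$T(x,y)=\sum_{X\subseteq E}(x-1)^{\kappa(X)-1}(y-1)^{g(X)}.$$
Comparing the terms for each $X$ gives the homogeneous form
\begin{equation}\label{tutte}
\sum_{X\subseteq E}a^{|X|}b^{m-|X|}r^{\kappa(X)-1}s^{g(X)}=a^{n-1}b^g\,T\Big(1+\frac{rb}{a},\,1+\frac{sa}{b}\Big).
\end{equation}

Fix any total order $<$ on $E$ and any reference orientation $A$ of $G$. A \emph{partial orientation} $\O$ gives directions to some of the edges, and $|\O|$ denotes the number of these edges. We regard $\O$ as a vector in $\R^E$, where $\O_e$ is $1$, $-1$, or $0$ according as $e$ agrees with $A$, disagrees with $A$, or is unoriented. A \emph{directed cycle} of $\O$ is a cycle whose edges are all oriented, in the same sense around the cycle. A \emph{directed cut} of $\O$ is the set of edges between a nonempty set $U\subsetneq V$ and its complement, provided that all of them are oriented towards $U$. We identify either object with the vector $c$ which equals $\O$ on its edges and is zero elsewhere. \emph{Reversing} $c$ replaces $\O$ by $\O-2c$.

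The \emph{cycle space} consists of the flows on $A$, that is, the vectors in $\R^E$ for which inflow equals outflow at each vertex. The \emph{cut space} consists of the vectors $\delta f$ with $f\in\R^V$, where $(\delta f)_e=f(j)-f(i)$ if $A$ directs $e$ from $i$ to $j$. From now on $\Lambda$ is one of these two spaces. A \emph{move} of $\O$ means a directed cycle if $\Lambda$ is the cycle space, and a directed cut if $\Lambda$ is the cut space. In both cases the moves lie in $\Lambda$.

The \emph{leading edge} of a nonzero vector is the smallest edge in its support. We call the vector \emph{negative} if its entry on that edge is negative.

\begin{definition}
A box is a product $B=\prod_{e\in E}B_e$ in which each factor is $\{0\}$, $[0,\infty)$, $(-\infty,0]$, or $\R$. We write $N(B)$ for the set of leading edges of the negative vectors in $\Lambda\cap B$.
\end{definition}

A set $X\subseteq E$ gives the box $\R^X$ of vectors supported in $X$. A partial orientation $\O$ gives the box $B(\O)$ whose factor at $e$ consists of the nonnegative multiples of $\O_e$, and we abbreviate $N(B(\O))$ to $N(\O)$. The first lemma is a standard fact about flows and potentials.

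\begin{lemma}\label{moves}
The set $N(\O)$ consists of the leading edges of the negative moves of $\O$.
\end{lemma}

\begin{proof}
Every move lies in $\Lambda\cap B(\O)$. Conversely, let $v\in\Lambda\cap B(\O)$ be negative with leading edge $e$, so that $\O_e=-1$. It suffices to find a move which contains $e$ and lies in the support of $v$. Say that $\O$ directs $e$ from $i$ to $j$.

If $\Lambda$ is the cycle space, let $U$ be the set of vertices reachable from $j$ by directed paths of $\O$ in the support of $v$. No flow leaves $U$, so none enters. Hence $i\in U$, and $e$ closes a directed cycle. If $\Lambda$ is the cut space and $v=\delta f$, then each edge whose ends have different values of $f$ lies in the support of $v$ and points in $\O$ to the larger value. Hence $U=\{h\in V: f(h)\geq f(j)\}$ gives the required directed cut.
\end{proof}

The second lemma is the main step.

\begin{lemma}\label{exchange}
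Let $B^0$, $B^+$, $B^-$, $B$ be boxes which differ only at one edge $e$, where their factors are $\{0\}$, $[0,\infty)$, $(-\infty,0]$, $\R$ respectively. Then the sets $N(B^+)$ and $N(B^-)$ are, in some order, $N(B^0)$ and $N(B)$.
\end{lemma}

\begin{proof}
Both sets contain $N(B^0)$ and their union is $N(B)$, so it is enough to show that one of them equals $N(B^0)$. If not, there are negative vectors $u\in\Lambda\cap B^+$ and $v\in\Lambda\cap B^-$ whose leading edges lie outside $N(B^0)$. Neither vector is in $B^0$, so after positive rescaling $u_e=1$ and $v_e=-1$. Then $u+v$ lies in $\Lambda\cap B^0$. It is negative, and its leading edge is the smaller of those of $u$ and $v$. This edge is therefore in $N(B^0)$, a contradiction.
\end{proof}

Let $k$, $l$, $t$ be indeterminates. Give $\O$ the \emph{weight} $k^{|\O|}l^{m-|\O|}$, and set
$$Z(t)=\sum_{\O}k^{|\O|}l^{m-|\O|}\,t^{|N(\O)|}.$$

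\begin{theorem}\label{master}
For every pair $(<,A)$,
$$Z(t)=\begin{cases}
k^{n-1}(k+l)^g\;T\Big(\dfrac{2k+l}{k},\,1+\dfrac{kt}{k+l}\Big) & \text{for the cycle space,}\\[3mm]
(k+l)^{n-1}k^g\;T\Big(1+\dfrac{kt}{k+l},\,\dfrac{2k+l}{k}\Big) & \text{for the cut space.}
\end{cases}$$
\end{theorem}

\begin{proof}
Write $F(B)=t^{|N(B)|}$. For four boxes as in Lemma \ref{exchange},
\begin{equation}\label{trade}
lF(B^0)+kF(B^+)+kF(B^-)=(k+l)F(B^0)+kF(B).
\end{equation}
Assign to each edge one row of the table
$$\begin{array}{c|cccc}
 & \{0\} & [0,\infty) & (-\infty,0] & \R\\ \hline
\text{first row} & l & k & k & 0\\
\text{second row} & k+l & 0 & 0 & k
\end{array}$$
and sum $F$ over all boxes, weighting each box by the product of the entries for its factors. By \eqref{trade}, changing the row of one edge does not change this sum. If all edges use the first row, the sum is $Z(t)$. Moving them to the second row one at a time gives
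\begin{equation}\label{subsets}
Z(t)=\sum_{X\subseteq E}k^{|X|}(k+l)^{m-|X|}\,t^{|N(\R^X)|}.
\end{equation}

Since $\Lambda\cap\R^X$ is a vector space, $N(\R^X)$ is the set of pivots of a row echelon basis for it, and so $|N(\R^X)|=\dim(\Lambda\cap\R^X)$. For the cycle space this dimension is $g(X)$, and we apply \eqref{tutte} with $(a,b,r,s)=(k,k+l,1,t)$. For the cut space it is $\kappa(E\setminus X)-1$, because $\delta f\in\R^X$ exactly when $f$ is constant on each component of $(V,E\setminus X)$. In this case we replace $X$ by its complement and apply \eqref{tutte} with $(a,b,r,s)=(k+l,k,t,1)$.
\end{proof}

Lemma \ref{exchange} plays the part of the lemmas on the largest edge in \cite{lv1984, lv2012, bht}, which keep track of leading edges of both signs. Discarding the positive ones is what allows $e$ to be arbitrary. If both signs were recorded, the lemma would already fail for the cycle space of a single loop.

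\section{Acyclic and Strongly Connected Partial Orientations}\label{secacyclic}

Following \cite{backman}, we use the terms \emph{acyclic} and \emph{strongly connected} for the absence of directed cycles and of directed cuts respectively. In either case the condition is that $\O$ has no moves.

\begin{theorem}\label{acyclic}
The graph $G$ has $2^gT(3,1/2)$ acyclic partial orientations and $2^{n-1}T(1/2,3)$ strongly connected partial orientations.
\end{theorem}

\begin{proof}
By Theorem \ref{master}, $Z(-1)$ does not depend on $A$, so it equals its average over all $2^m$ choices of $A$. Fix a partial orientation $\O$, viewed as a set of directed edges, and let $M$ be the set of leading edges of its moves. This set does not depend on $A$. By Lemma \ref{moves}, $N(\O)$ consists of the edges of $M$ on which $A$ and $\O$ disagree. The average of $(-1)^{|N(\O)|}$ is therefore $1$ if $M$ is empty and $0$ otherwise. Thus $Z(-1)$ is the total weight of the partial orientations with no moves. Now put $k=l=1$ in Theorem \ref{master}.
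\end{proof}

\section{Cut Minimal and Cycle Minimal Partial Orientations}\label{secminimal}

We recall the representatives introduced in \cite{backman}.

\begin{definition}
A partial orientation is cycle minimal if the smallest edge of each of its directed cycles agrees with $A$. It is cut minimal if the same holds for its directed cuts.
\end{definition}

In either case we say simply \emph{minimal}. The condition is that $\O$ has no negative move, which by Lemma \ref{moves} is equivalent to $N(\O)=\emptyset$.

\begin{theorem}\label{unique}
Each class of partial orientations under cycle reversals has exactly one cycle minimal member, and each class under cut reversals has exactly one cut minimal member. It is reached from any member of the class by reversing negative moves, chosen arbitrarily, until none remain.
\end{theorem}

\begin{proof}
Reversing a negative move increases the vector $\O$ lexicographically, so the process stops, and it stops at a minimal member. Now let $\O$ and $\O'$ be distinct members of one class. Then $\O-\O'\in\Lambda$, and after exchanging their names if necessary, $\O-\O'$ is negative. Its entry at each edge $e$ is $0$ or $2\O_e$, so it lies in $B(\O)$. Hence $N(\O)\neq\emptyset$, and $\O$ and $\O'$ are not both minimal.
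\end{proof}

\begin{theorem}\label{classes}
The partial orientations of $G$ form $2^gT(3,1)$ classes under cycle reversals and $2^{n-1}T(1,3)$ classes under cut reversals.
\end{theorem}

\begin{proof}
By Theorem \ref{unique} we may count minimal partial orientations, and their total weight is the constant term $Z(0)$. Put $k=l=1$ in Theorem \ref{master}.
\end{proof}

For example, the triangle has $T(x,y)=x^2+x+y$. For the cut space and $k=l=1$ we get $Z(t)=20+6t+t^2$. Its $27$ partial orientations thus form $20$ classes under cut reversals, and $15$ of the partial orientations are strongly connected.

\section{Edge Colors and the Reliability Polynomial}\label{secchromatic}

Let $k\geq1$ and $l\geq0$ be integers. In a \emph{$(k,l)$-chromatic} partial orientation, the oriented edges are colored from a palette of size $k$ and the unoriented edges from a palette of size $l$. The weight of $\O$ is then its number of colorings. We have shown that $Z(-1)$ and $Z(0)$ are the total weights of the partial orientations with no moves and of the minimal ones. Theorem \ref{master} therefore gives all of the formulas stated in \cite[Section 5]{backman}.

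\begin{theorem}\label{chromatic}
Among the $(k,l)$-chromatic partial orientations of $G$, exactly
\begin{itemize}
\item $k^{n-1}(k+l)^g\,T\big(\frac{2k+l}{k},\frac{l}{k+l}\big)$ are acyclic,
\smallskip
\item $(k+l)^{n-1}k^g\,T\big(\frac{l}{k+l},\frac{2k+l}{k}\big)$ are strongly connected,
\smallskip
\item $k^{n-1}(k+l)^g\,T\big(\frac{2k+l}{k},1\big)$ are cycle minimal, and
\smallskip
\item $(k+l)^{n-1}k^g\,T\big(1,\frac{2k+l}{k}\big)$ are cut minimal.
\end{itemize}
\end{theorem}

Together with Theorem \ref{unique}, the case $(k,l)=(1,0)$ proves the four classical results quoted in the introduction. Finally, let $R(p)$ be the \emph{reliability polynomial}, the probability that $G$ stays connected when its edges are deleted independently with probability $p$. Backman's interpretation of $R(p)$ can be read off from \eqref{subsets} without passing through $T$.

\begin{corollary}
Let $0\leq p\leq 1/2$. Let each edge independently take each of its two directions with probability $p$, and otherwise remain unoriented. The resulting partial orientation is cut minimal with probability $R(p)$.
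\end{corollary}

\begin{proof}
This probability is $Z(0)$ for the cut space, with $k=p$ and $l=1-2p$. By \eqref{subsets}, it is the sum of $p^{|X|}(1-p)^{m-|X|}$ over the sets $X$ with $\kappa(E\setminus X)=1$, which is $R(p)$.
\end{proof}

\end{document}
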